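\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Multiplicities of zeros in large degree]{A positive proportion of the zeros of a cuspidal $L$-function of degree $n\ge400$ have multiplicity less than $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(s,\pi)$ be a cuspidal $L$-function of degree $n$ over $\mathbb Q$. Pair correlation produces zeros of multiplicity at most $n$. We prove that for $n\ge400$ a positive proportion of the zeros have multiplicity at most $n-1$. We also prove, for every $n\ge2$, that the proportion of distinct zeros is at least $\frac1n-\frac1{6n^3}-\frac1{60n^5}-\cdots$, which is $0.3270\ldots$ for $\GL_3$. Neither the Riemann hypothesis nor the Ramanujan conjecture is assumed. The first proof compares the power sums of the zeros with a second sequence, whose generating function has only a simple pole at a zero of multiplicity exactly $n$. If few zeros had another multiplicity, the two sequences would satisfy more common linear recurrences than the primes allow. The second proof applies a Schur transform to Weil's form before its positive eigenvalues are counted.
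\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a cuspidal automorphic representation of $\GL_n$ over $\mathbb Q$ with unitary central character, where $n\ge2$. Consider the nontrivial zeros $\rho=\beta+i\gamma$ of $L(s,\pi)$ with $0<\gamma\le T$. We write $N(T)$ for their number with multiplicity and $N_d(T)$ for the number of distinct ones. Among the distinct zeros, $N_{d,0}(T)$ lie on the critical line and $N_{<n}(T)$ have multiplicity less than $n$. One expects all but finitely many zeros to be simple.

For the Riemann zeta function and under the Riemann hypothesis, Montgomery~\cite{Mon} showed that two thirds of the zeros are simple. This was raised to $\frac{19}{27}$ in~\cite{CGG,BHB} and to $0.7127$ by Xu~\cite{Xu}. An argument found by Claude and checked by Alp\"oge and Furman~\cite{AF} removed the hypothesis from Montgomery's bound, and Lamzouri~\cite{Lam} gave another proof. Knausg{\aa}rd~\cite{Kn} refined it to show that $83.9\%$ of the zeros are distinct, and bounded what further refinements of this kind can give. According to~\cite{Xu}, Alp\"oge has since announced a proof of the Riemann hypothesis. That would make Xu's bounds unconditional, and it moves the interest of methods that avoid the hypothesis to higher degree.

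In degree two there are infinitely many simple zeros for holomorphic newforms, by Conrey and Ghosh~\cite{CG} and Booker~\cite{Bo}; de Faveri~\cite{dF} obtained a power of $T$. In general degree the available tool is the correlation theorem of Rudnick and Sarnak~\cite{RS}; see~\cite{GLL} for consequences under the Riemann hypothesis. With the Fej\'er kernel it bounds the mean multiplicity by $n+\frac1{3n}$. Since $(m-n)(m-n-1)\ge0$ for integers $m$, this gives the proportion
\begin{equation}\label{eq:old}
 \frac1n-\frac1{3n^2(n+1)}
\end{equation}
of distinct zeros; compare~\cite{Wa} for this count without the Riemann hypothesis. It follows that some zeros have multiplicity at most $n$. It does not follow that any zero has smaller multiplicity, and we know of no unconditional result that gives one for a general $\pi$ of large degree.

\begin{theorem}\label{thm:main}
If $n\ge400$, then
\[
 \liminf_{T\to\infty}\frac{N_{<n}(T)}{N(T)}\ \ge\ \frac1{2000\,n^2}.
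\]
\end{theorem}

By the work of Newton and Thorne~\cite{NT}, the theorem applies for example to the $k$th symmetric power of a holomorphic newform of weight at least two without complex multiplication, for every $k\ge399$. Our second result holds in every degree.

\begin{theorem}\label{thm:distinct}
For every $n\ge2$,
\[
 \liminf_{T\to\infty}\frac{N_d(T)+N_{d,0}(T)}{2N(T)}\ \ge\
 \kappa_n:=\frac1n\Bigl(1-\sum_{j\ge1}\frac{j!}{(2j+1)!\,n^{2j}}\Bigr).
\]
In particular $\liminf N_d(T)/N(T)\ge\kappa_n$.
\end{theorem}

Here $\kappa_3=0.32709\ldots$ and $\kappa_4=0.24737\ldots$, where~\eqref{eq:old} gives $0.32407\ldots$ and $0.24583\ldots$. For large $n$ the distance to $\frac1n$ is halved.

\subsection*{The idea}
Put $D=T\log T/2\pi$. There are about $nD$ zeros between the heights $T$ and $2T$. We wrap them around a circle by $z_\rho=\exp(2\pi(\rho-\frac12)/T)$ and let $a_k$ be the $k$th power sum of the $z_\rho$, divided by $nD$. The explicit formula expresses $a_k$ through the primes near $T^{|k|/D}$, so its mean square is known for $|k|<D$. For large $n$ the Toeplitz matrix $(a_{j-i})$ of order $D$ is close to the identity. Its rank is at most the number of distinct zeros, which is the source of the proportion $\frac1n$.

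Suppose that all multiplicities are at least $n$. Then there are at most $D$ distinct zeros, and nearly all have multiplicity exactly $n$. Let $\xi$ be the completed $L$-function and put
\begin{equation}\label{eq:Phi}
 \Phi=\Bigl(\frac{\xi'}{\xi}\Bigr)'+\frac1n\Bigl(\frac{\xi'}{\xi}\Bigr)^2 .
\end{equation}
At a zero of multiplicity $m$, the coefficient of $(s-\rho)^{-2}$ in $\Phi$ is $m(m-n)/n$. So the residues of $\Phi$ give a second sequence $b_k$ which is, up to few exceptions, a linear combination of the same geometric sequences $z_\rho^k$.

On a set of at most $D$ points, the powers $z^k$ with $k$ slightly above $D$ are combinations of lower powers. The estimate for $a_k$ shows that essentially only the powers with $k$ slightly above $0$ take part. Hence $b_k$ must be as large just below $k=D$ as it is just above $k=0$. But the primes give $|b_k|^2$ the density $x(1-x)^2+O(n^{-2})$ at $x=k/D$, and this is much smaller near $1$ than near $0$.

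\subsection*{What is new}
\begin{enumerate}
\item \emph{A second sequence.} The rank or the inertia of one matrix of order $D$ cannot certify more than $D$ points. Lemma~\ref{lem:rec} uses two matrices. It shows that the number of distinct zeros, with those of multiplicity different from $n$ counted twice, exceeds $1.001D$. Its starting point is the classical observation of Prony and Kronecker that a sum of $R$ geometric sequences satisfies a recurrence of order $R$. Functions whose poles single out one multiplicity are used for simple zeros in~\cite{CG,Bo}.
\item \emph{A Schur transform.} In~\cite{AF,Lam,Kn} the positive eigenvalues of Weil's form $I-U-U^*$ are counted through its trace and the trace of its square. We count the singular values of $U(I-U)^{-1}$ that are less than $1$ (Lemma~\ref{lem:schur}). This transform underlies the Schur--Cohn test~\cite{Co}. The treatment of zeros off the line by inertia is taken from~\cite{AF}, which builds on Bombieri~\cite{Bom}.
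\end{enumerate}

\subsection*{How far the method goes}
These results fall well short of the simple zeros conjecture. We do not improve the known proportions for the zeta function, and we obtain no simple zero in any degree. The restriction $n\ge400$ is not optimal, but the proof treats $1/n$ as a small parameter, and we could not extend it to small $n$. The proof of Theorem~\ref{thm:distinct} counts eigenvalues of a matrix of order less than $D$, so it cannot give more than $\frac1n$.

\subsection*{Organisation}
Section~\ref{sec:matrix} has the linear algebra. Section~\ref{sec:seq} constructs the two sequences and evaluates their mean squares. Theorem~\ref{thm:distinct} is proved in Section~\ref{sec:distinct} and is then used in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. No step depends on a computer calculation.

\section{The inequalities}\label{sec:matrix}

For a matrix $M$ we write $\|M\|$ for the operator norm, $\|M\|_2^2=\tr M^*M$ and $\|M\|_4^4=\tr(M^*M)^2$. If $M$ is Hermitian, $n_+(M)$ is its number of positive eigenvalues. At most $\|M\|_2^2/t^2$ singular values of $M$ exceed a given $t>0$. Hence
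\begin{equation}\label{eq:cheb}
 |Mx|\le t\,|x|\quad\text{on a subspace of codimension at most }\|M\|_2^2/t^2 .
\end{equation}

\begin{lemma}[Schur transform]\label{lem:schur}
Let $A=I-U-U^*+E$ be a Hermitian matrix of order $K$. Let $J\ge1$, $W=U+U^2+\dots+U^J$ and $0<\varepsilon\le\frac13$. Then
\[
 n_+(A)\ \ge\ K-\frac{\|W\|_2^2}{(1-2\varepsilon)^2}-\frac{\|U^J\|_2^2+25\|E\|_2^2}{\varepsilon^2}.
\]
\end{lemma}

\begin{proof}
For $x\in\mathbb C^K$ put $y=(I+U+\dots+U^{J-1})x$. Then $(I-U)y=x-U^Jx$ and $Uy=Wx$. By~\eqref{eq:cheb} there is a subspace of vectors $x$, of dimension at least the right side of the lemma, on which
\[
 |Wx|\le(1-2\varepsilon)|x|,\qquad |U^Jx|\le\varepsilon|x|,\qquad |Ey|\le\tfrac\varepsilon5|y| .
\]
There $|y|\le|x-U^Jx|+|Wx|\le2|x|$. Since $I-U-U^*=(I-U)^*(I-U)-U^*U$,
\[
 y^*Ay=|x-U^Jx|^2-|Wx|^2+y^*Ey\ \ge\ \bigl((1-\varepsilon)^2-(1-2\varepsilon)^2-\tfrac45\varepsilon\bigr)|x|^2\ \ge\ \tfrac\varepsilon5|x|^2 .
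\]
So $x\mapsto y$ is injective on this subspace, and $A$ is positive definite on its image.
\end{proof}

For the next lemma let $z_1,\dots,z_R$ be nonzero complex numbers, and let
\begin{equation}\label{eq:exp}
 a_k=\sum_{\nu=1}^Rc_\nu z_\nu^k,\qquad b_k=\sum_{\nu=1}^R(c'_\nu+k\,c''_\nu)z_\nu^k\qquad(k\in\mathbb Z).
\end{equation}
We assume that $a_{-k}=\bar a_k$ and that at most $R'$ of the $c''_\nu$ are nonzero. For finite sets $P,Q$ of integers let $A(P,Q)$, $\Delta(P,Q)$ and $B(P,Q)$ be the matrices with the entries
\[
 a_{j-i},\qquad a_{j-i}-\delta_{ij},\qquad b_{j-i}\qquad(i\in P,\ j\in Q).
\]
Given integers $K\ge2h>0$, define the intervals of integers
\begin{gather*}
 S=(0,K],\qquad S_0=(0,h],\qquad S_1=(h,K],\\
 S_2=(K,K+h],\qquad S_3=(K-h,K].
\end{gather*}
The block $B(S_3,S_2)$ contains the $b_k$ with $0<k<2h$. The block $B(S_3,S_0)$ contains those with $K-2h<-k<K$.

\begin{lemma}[common recurrences]\label{lem:rec}
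Let $\ell>0$ and $0<\varepsilon<1$ satisfy $\|\Delta(S,S)\|_2\le\varepsilon\sqrt\ell$, and put $\lambda=\sqrt{(1+\varepsilon)/(1-\varepsilon)}$. There is an orthogonal projection $\Pi$ on $\mathbb C^{S_2}$, with kernel of dimension at most $R+R'-K+3\ell$, such that
\[
 \|B(S_3,S_2)\,\Pi\|_2\ \le\ \lambda\,\|B(S_3,S_0)\|_2+(1+\lambda)\,\varepsilon\,\|B(S_3,S_1)\|_2 .
\]
\end{lemma}

\begin{proof}
A difference $j-i=k$ occurs $(K-|k|)_+$ times in $S\times S$, and at most that often in each of $S_2\times S_2$, $S_1\times S_2$ and $S_1\times S$. So the matrices $\Delta(S_2,S_2)$, $\Delta(S_1,S_2)$ and $\Delta(S_1,S)$ also have $\|\cdot\|_2\le\varepsilon\sqrt\ell$.

\emph{Recurrences.} Let $\mathcal Y$ be the space of pairs $(x,y)\in\mathbb C^S\oplus\mathbb C^{S_2}$ for which the polynomial
\[
 f(z)=\sum_jf_jz^j=\sum_{j\in S}x_jz^j-\sum_{j\in S_2}y_jz^j
\]
satisfies $f(z_\nu)=0$ for all $\nu$, and $f'(z_\nu)=0$ whenever $c''_\nu\ne0$. Then $\dim\mathcal Y\ge K+h-R-R'$. For such $f$ and every integer $i$,
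\begin{align*}
 \sum_jf_ja_{j-i}&=\sum_\nu c_\nu z_\nu^{-i}f(z_\nu)=0,\\
 \sum_jf_jb_{j-i}&=\sum_\nu z_\nu^{-i}\bigl((c'_\nu-i\,c''_\nu)f(z_\nu)+c''_\nu z_\nu f'(z_\nu)\bigr)=0 .
\end{align*}
Thus, for every set $P$ of rows,
\begin{equation}\label{eq:rec}
 A(P,S)\,x=A(P,S_2)\,y,\qquad B(P,S)\,x=B(P,S_2)\,y .
\end{equation}

\emph{A good subspace.} Write $x=(x^0,x^1)$ according to $S=S_0\cup S_1$, and put $t=\|B(S_3,S_1)\|_2/\sqrt\ell$. By~\eqref{eq:cheb}, $\mathcal Y$ has a subspace $\mathcal Y_0$ of codimension at most $3\ell$ on which
\[
 |\Delta(S,S)x|\le\varepsilon|x|,\qquad|\Delta(S_2,S_2)y|\le\varepsilon|y|,\qquad|B(S_3,S_1)x^1|\le t\,|x^1| .
\]
By~\eqref{eq:rec} with $P=S$ and $P=S_2$, and by $a_{-k}=\bar a_k$,
\[
 x^*A(S,S)x=x^*A(S,S_2)y=\bigl(A(S_2,S)x\bigr)^*y=y^*A(S_2,S_2)y .
\]
On $\mathcal Y_0$ this gives $(1-\varepsilon)|x|^2\le(1+\varepsilon)|y|^2$, that is, $|x|\le\lambda|y|$. So $y$ determines $x$. Let $\Pi$ be the projection onto the space of the $y$ that occur in $\mathcal Y_0$. Its kernel has dimension $h-\dim\mathcal Y_0\le R+R'-K+3\ell$. Write $x=\Gamma y$, $x^0=\Gamma_0y$ and $x^1=\Gamma_1y$, and let these maps vanish on the kernel of $\Pi$. Then $\|\Gamma_0\|\le\|\Gamma\|\le\lambda$.

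\emph{Only $S_0$ matters.} The first equation of~\eqref{eq:rec} with $P=S_1$ reads
\[
 \Gamma_1=\Delta(S_1,S_2)\,\Pi-\Delta(S_1,S)\,\Gamma ,
\]
so $\|\Gamma_1\|_2\le(1+\lambda)\varepsilon\sqrt\ell$. The second equation with $P=S_3$ reads
\[
 B(S_3,S_2)\,\Pi=B(S_3,S_0)\,\Gamma_0+B(S_3,S_1)\,\Gamma_1 .
\]
The two terms on the right have $\|\cdot\|_2$ at most $\lambda\|B(S_3,S_0)\|_2$ and $t\,\|\Gamma_1\|_2$ respectively.
\end{proof}

The last lemma limits what the projection $\Pi$ can remove.

\begin{lemma}[fourth moment]\label{lem:four}
Let $H$ be a Toeplitz matrix of order $h$ with bounded symbol $f$, and let $M_4$ be the mean of $|f|^4$ over a period. If $\Pi$ is an orthogonal projection with kernel of dimension at most $d$, then
\[
 \|H\Pi\|_2^2\ \ge\ \|H\|_2^2-\sqrt{d\,h\,M_4}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\|H\|_2^2-\|H\Pi\|_2^2=\tr H^*H(I-\Pi)\le\sqrt d\,\|H\|_4^2$. The Toeplitz matrix $T_f$ is a compression of multiplication by $f$, so $T_f^*T_f\preceq T_{|f|^2}$. We use this for $f$ and then for $|f|^2$, and obtain $\|H\|_4^4\le\tr T_{|f|^2}^2\le\tr T_{|f|^4}=hM_4$.
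\end{proof}

\section{The two sequences}\label{sec:seq}

\emph{What is used about $L(s,\pi)$.} Write $-L'/L(s,\pi)=\sum_m\Lambda_\pi(m)m^{-s}$. Implied constants may depend on $\pi$ and on the fixed parameters.
\begin{enumerate}
\item[(a)] The completed function $\xi(s)=q^{s/2}\prod_{j\le n}\Gamma_{\mathbb R}(s+\mu_j)\,L(s,\pi)$ is entire of order one, its zeros lie in $0\le\re s\le1$, and $\xi(s)=\omega\,\overline{\xi(1-\bar s)}$ with $|\omega|=1$. Moreover $N(T)\sim\frac n{2\pi}T\log T$ and $N(t+1)-N(t)\ll\log t$. For $s=\sigma+it$ with $-2\le\sigma\le3$ and $t\ge2$, $\xi'/\xi(s)=\sum_{|\gamma-t|\le1}(s-\rho)^{-1}+O(\log t)$. See~\cite[Chapter~5]{IK}.
\item[(b)] For some $\theta<\frac12$ we have $|\Lambda_\pi(p^r)|\le n\,p^{r\theta}\log p$ and $\re\mu_j\ge-\theta$~\cite{LRS,MS}.
\item[(c)] $\sum_{m\le x}|\Lambda_\pi(m)|^2/m\sim\frac12\log^2x$. Rudnick and Sarnak~\cite{RS} derive this from their Hypothesis~H. That hypothesis is immediate under the Ramanujan bound, and Jiang~\cite{Ji} proved it for all $\pi$.
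\end{enumerate}
We also use the mean value theorem~\cite{MV}: over any interval of length $Y$,
\begin{equation}\label{eq:MV}
 \int\Bigl|\sum_{m\le X}f(m)m^{-1/2-it}\Bigr|^2dt=\bigl(Y+O(X)\bigr)\sum_{m\le X}\frac{|f(m)|^2}m .
\end{equation}

\emph{Notation.} Fix $0<\eta\le10^{-4}$ and let $T\to\infty$. Put
\[
 \mathcal L=\log T,\quad D=\frac{T\mathcal L}{2\pi},\quad K=\lfloor(1-\eta)D\rfloor,\quad X=T^{1-\eta/2},\quad x_m=\frac{\log m}{\mathcal L}.
\]
A quantity is \emph{negligible} if it is $O(T^{-C})$ for every $C$. Our window is the entire function
\[
 G(s)=\frac1{\sqrt\pi}\int_{T+\mathcal L}^{2T-\mathcal L}e^{(s-1/2-i\tau)^2}\,d\tau,\qquad g(t)=G(\tfrac12+it).
\]
It satisfies $G(1-\bar s)=\overline{G(s)}$ and $0\le g\le1$, and $1-g$ is negligible on $[T+2\mathcal L,2T-2\mathcal L]$. In any fixed vertical strip $G$ is bounded, and for $\im s\notin(T+1,2T-1)$ it is negligible, with Gaussian decay. Also
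\begin{equation}\label{eq:gauss}
 \Bigl|\int_{\mathbb R}g(t)e^{iyt}\,dt\Bigr|\le T\,e^{-y^2/4}.
\end{equation}
For a function $F$ of polynomial growth put
\[
 \widehat F(k)=\frac1T\int_{\mathbb R}g(t)F(t)\,e^{2\pi ikt/T}\,dt .
\]
These are the Fourier coefficients of the $T$-periodisation of $gF$. For all $F$ below, the periodisation differs negligibly from $gF$ on $[T,2T]$.

A Dirichlet polynomial $\sum_mf(m)m^{-1/2-it}$, depending on $T$, has the \emph{profile} $\phi$ if the measures $\sum_m|f(m)|^2m^{-1}\delta_{x_m}$ converge weakly to $\phi(x)\,dx$. For bounded piecewise continuous $\psi$ let
\[
 u_\psi(t)=\frac1{\mathcal L}\sum_{m\le X}\psi(x_m)\Lambda_\pi(m)\,m^{-1/2-it}.
\]
By~(c) it has the profile $\phi_\psi(x)=x|\psi(x)|^2\mathbf 1_{[0,1-\eta/2]}(x)$.

\begin{lemma}[powers]\label{lem:powers}
For fixed $j\ge1$ the polynomial $u_\psi^j$ has the profile $j!\,\phi_\psi^{*j}$. The integers that do not have exactly $j$ distinct prime factors contribute $o(1)$ to it.
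\end{lemma}

\begin{proof}
Replace the $p^{-it}$ by independent random variables, uniform on the unit circle. Then $\sum|f(m)|^2/m$ becomes a mean square, and $u_\psi=\sum_pu_p$, where $u_p$ collects the powers of $p$. The $u_p$ are independent and all their positive powers have mean zero. By~(b), $|u_p|\ll1/\mathcal L$ uniformly in $p$, and by~(c), $\sum_p\mathbb E|u_p|^2\ll1$. Bernstein's inequality now shows that every moment of $u_\psi$ is bounded, and that every moment of $\sum_pu_p^r$ tends to $0$ when $r\ge2$.

By Newton's identities, $u_\psi^j-j!\,e_j\to0$ in mean square, where $e_j$ is the $j$th elementary symmetric function of the $u_p$. The polynomial $e_j$ is supported on integers with $j$ distinct prime factors. Its measure is $1/j!$ times the $j$-fold convolution of the measure of $u_\psi$, apart from terms with a repeated prime, whose mass is $O(\mathcal L^{-2})$.
\end{proof}

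By the second assertion, profiles add in a sum of powers with different exponents. For $\psi=1$ and $x\le1-\eta/2$ the profile of the $j$th power is $j!\,x^{2j-1}/(2j-1)!$.

\begin{lemma}[Fourier coefficients]\label{lem:fourier}
If $F$ has length at most $X$ and profile $\phi$, then $\sum_k|\widehat F(k)|^2\delta_{k/D}$ converges weakly to $\phi(x)\,dx$.
\end{lemma}

\begin{proof}
The total mass tends to $\int\phi$, by Parseval's identity and by~\eqref{eq:MV} on $[T,2T]$ and on $[T+2\mathcal L,2T-2\mathcal L]$. Let $I$ be a half-line and let $\delta>0$. We have $2\pi k/T-\log m=(k/D-x_m)\mathcal L$. By~\eqref{eq:gauss}, the terms of $F$ whose $x_m$ is at distance more than $\delta$ from $I$ contribute negligibly to the sequence $(\widehat F(k))_{k/D\in I}$. Bessel's inequality and~\eqref{eq:MV}, applied to the other terms, show as $\delta\to0$ that the upper limit of the mass of $I$ is at most $\int_I\phi$. The same holds for the complement of $I$, so the mass of $I$ converges to $\int_I\phi$.
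\end{proof}

In particular $\sum_{k\le0}|\widehat F(k)|^2=o(1)$. The coefficients of $\bar F$ are $\overline{\widehat F(-k)}$.

\emph{The sequences.} By~(a) we can choose $T_1\in[T,T+1]$ and $T_2\in[2T-1,2T]$ at distance $\gg1/\mathcal L$ from all ordinates. Let $\mathcal Z$ be the set of distinct zeros with $T_1<\gamma<T_2$, and let $m_\rho$ be the multiplicity of $\rho$. Then
\begin{equation}\label{eq:mass}
 \sum_{\rho\in\mathcal Z}m_\rho=(n+o(1))D .
\end{equation}
Put $z(s)=\exp(2\pi(s-\frac12)/T)$ and $z_\rho=z(\rho)$. With $\Phi$ from~\eqref{eq:Phi}, define
\[
 a_k=\frac1{nD}\sum_{\rho\in\mathcal Z}m_\rho G(\rho)z_\rho^k,\qquad
 b_k=\frac1{D\mathcal L}\sum_{\rho\in\mathcal Z}\Res_{s=\rho}\Phi(s)G(s)z(s)^k .
\]
The map $\rho\mapsto1-\bar\rho$ preserves $\mathcal Z$ and the multiplicities, and it sends $z_\rho$ to $1/\bar z_\rho$. So $a_{-k}=\bar a_k$. The poles of $\Phi$ have order at most two, and at most one where $m_\rho=n$. Thus the sequences have the form~\eqref{eq:exp} with
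\[
 R=\#\mathcal Z,\qquad R'=\#\{\rho\in\mathcal Z:m_\rho\ne n\}.
\]

\begin{proposition}\label{prop:explicit}
Let $u=u_\psi$ for $\psi=1$, and let $v=v_1+v_2/n$, where $v_1=u_\psi$ for $\psi(x)=x-1$ and $v_2$ is the part $m\le X$ of $u^2$. Then
\[
 \sum_{|k|<K}\Bigl|a_k-\delta_{k0}+\frac{\widehat u(k)+\overline{\widehat u(-k)}}n\Bigr|^2=o(1),\qquad
 \sum_{|k|<K}\Bigl|b_k-\widehat v(k)+\overline{\widehat v(-k)}\Bigr|^2=o(1).
\]
On $[0,1-\eta/2]$ the profiles of $u$ and $v$ are $x$ and $x(1-x)^2+x^3/(3n^2)$.
\end{proposition}

\begin{proof}
Let $\Psi$ be $\xi'/\xi$ or $\Phi$, and let $|k|<K$. Integrate $\Psi(s)G(s)z(s)^k$ around the rectangle $-1\le\re s\le2$, $T_1\le\im s\le T_2$. On the horizontal sides $\Psi\ll\mathcal L^4$, by~(a) and Cauchy's estimate, so these sides are negligible. The vertical sides may be extended to full lines with negligible error. Put
\[
 I_k=\frac1{2\pi i}\int_{(2)}\Psi(s)G(s)z(s)^k\,ds .
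\]
By the functional equation, $\Psi(1-\bar s)=-\overline{\Psi(s)}$ in the first case and $\Psi(1-\bar s)=\overline{\Psi(s)}$ in the second. Up to a negligible error, the sum of the residues is therefore $I_k+\overline{I_{-k}}$ in the first case and $I_k-\overline{I_{-k}}$ in the second.

Let $w(s)$ be the logarithmic derivative of $\xi(s)/L(s,\pi)$. By~(b) it is holomorphic for $\re s\ge\frac12$, and there $w$ and $w'$ are $O(\log(|s|+2))$. On $\re s=2$,
\begin{align*}
 \frac{\xi'}\xi&=w-\sum_m\frac{\Lambda_\pi(m)}{m^s},\\
 \Phi&=w'+\frac{w^2}n+\sum_m\frac{\Lambda_\pi(m)(\log m-2w/n)}{m^s}+\frac1n\sum_m\frac{(\Lambda_\pi*\Lambda_\pi)(m)}{m^s}.
\end{align*}
We have $|z(s)^k|\le T^{(1-\eta)(\re s-1/2)}$ for $\re s\ge\frac12$. Moving the line far to the right shows that the terms $m>X$ are negligible. For the other terms we move the line to $\re s=\frac12$. Up to a negligible error this gives $I_k=\frac T{2\pi}\widehat F(k)$, where $F(t)$ is the truncated expression at $s=\frac12+it$.

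By Stirling's formula, $w(\frac12+it)=\frac n2\mathcal L+O(1)$ on $[T,2T]$, and so $\im(w'+w^2/n)=O(\mathcal L)$ there. Hence $(F+\bar F)/(n\mathcal L)=1-(u+\bar u)/n$ in the first case and $(F-\bar F)/\mathcal L^2=v-\bar v$ in the second, up to functions whose mean square on $[T,2T]$ is $o(1)$. The mean square of $1-g$ is also $o(1)$. Bessel's inequality gives the two estimates, and Lemma~\ref{lem:powers} gives the profiles.
\end{proof}

\section{Proof of Theorem~\ref{thm:distinct}}\label{sec:distinct}

\emph{The zeros.} Let $A=A(S,S)$ with $S=(0,K]$, and let $R_0$ be the number of points of $\mathcal Z$ on the critical line. For $f(z)=\sum_{j\in S}x_jz^j$,
\[
 x^*Ax=\frac1{nD}\sum_{\rho\in\mathcal Z}m_\rho G(\rho)\,f(z_\rho)\,\overline{f(z_{1-\bar\rho})}.
\]
This vanishes if $f(z_\rho)=0$ for all $\rho\in\mathcal Z$ with $\beta\ge\frac12$. These are $(R+R_0)/2$ linear conditions, so
\begin{equation}\label{eq:inertia}
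 n_+(A)\le\tfrac12(R+R_0).
\end{equation}

\emph{The primes.} Let $u_0$ be the part $m>T^\eta$ of $u$, and let $U$ be the matrix with the entries $\widehat{u_0}(j-i)/n$ for $i,j\in S$. By Proposition~\ref{prop:explicit} and Lemma~\ref{lem:fourier},
\[
 A=I-U-U^*+E,\qquad\|E\|_2^2\le(\eta^2+o(1))D .
\]
By~\eqref{eq:gauss}, $\sum_{k\le0}|\widehat{u_0}(k)|$ is negligible. Triangular Toeplitz matrices multiply as their symbols do. So for fixed $r$ the entries of $U^r$ differ negligibly from the Fourier coefficients of $(gu_0/n)^r$.

By convolution, \eqref{eq:gauss} bounds the Fourier transform of $g^r$ by $O(T^re^{-y^2/4r})$. Only indices $|k|<K$ occur, so we may discard the terms $m>X$ of $u_0^r$. After that we may replace $g^r$ by $g$: by~\eqref{eq:MV} on the two end intervals of length $2\mathcal L$, this changes the symbol by $o(1)$ in mean square.

The profile of $u_0^r$ is at most $r!\,x^{2r-1}/(2r-1)!$, and the coefficient of index $k$ occurs at most $D-|k|$ times in the matrix. Put
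\[
 c_r=\frac1{n^{2r}}\int_0^1(1-x)\frac{r!\,x^{2r-1}}{(2r-1)!}\,dx=\frac{r!}{(2r+1)!\,n^{2r}}.
\]
For fixed $J$, Lemmas~\ref{lem:powers} and~\ref{lem:fourier} give
\[
 \|U+\dots+U^J\|_2^2\le(c_1+\dots+c_J+o(1))D,\qquad\|U^J\|_2^2\le(c_J+o(1))D .
\]

\emph{Conclusion.} By Lemma~\ref{lem:schur} and~\eqref{eq:inertia},
\[
 \liminf_{T\to\infty}\frac{R+R_0}{2D}\ \ge\ 1-\eta-\frac{\sum_{r\ge1}c_r}{(1-2\varepsilon)^2}-\frac{c_J+25\eta^2}{\varepsilon^2}.
\]
The left side does not depend on the parameters. Let $\eta\to0$ and $J\to\infty$, and then $\varepsilon\to0$. We obtain
\begin{equation}\label{eq:R}
 R\ \ge\ \tfrac12(R+R_0)\ \ge\ (n\kappa_n-o(1))D .
\end{equation}
The theorem follows from~\eqref{eq:mass} by summation over dyadic ranges. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $n\ge400$ and $h=\lfloor D/8\rfloor$. The numerical bounds below hold when $\eta$ is small enough and $T$ is then large enough.

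\emph{Three blocks.} We read off the norms from Proposition~\ref{prop:explicit} and Lemma~\ref{lem:fourier}, counting how often each index occurs. Write $\tau(y)=\min(y,\frac14-y)$ for $0\le y\le\frac14$. Then
\[
 \int\tau=\frac1{64},\qquad\int y\,\tau=\frac1{512},\qquad\int y^2\tau=\frac7{24576},\qquad\int y^3\tau=\frac3{65536}.
\]
The indices in $B(S_3,S_1)$ lie in $(-K,h)$, and each occurs at most $h$ times. Up to errors $O(\eta)+o(1)$,
\begin{align*}
 D^{-1}\|\Delta(S,S)\|_2^2&\le\frac2{n^2}\int_0^1(1-x)\,x\,dx=\frac1{3n^2},\\
 D^{-1}\|B(S_3,S_1)\|_2^2&\le\frac18\Bigl(\frac1{12}+\frac1{128}+\frac1{6n^2}\Bigr),\\
 D^{-1}\|B(S_3,S_0)\|_2^2&\le\int_0^{1/4}\tau(y)\Bigl((1-y)y^2+\frac1{3n^2}\Bigr)dy=\frac{47}{196608}+\frac1{192n^2}.
\end{align*}
Therefore
\begin{gather*}
 \|\Delta(S,S)\|_2\le0.00145\sqrt D,\qquad\|B(S_3,S_1)\|_2\le0.107\sqrt D,\\
 \|B(S_3,S_0)\|_2\le0.0155\sqrt D .
\end{gather*}
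We apply Lemma~\ref{lem:rec} with $\ell=D/1000$ and $\varepsilon=0.046$, for which $\lambda<1.05$. It gives a projection $\Pi$ with kernel of dimension at most
\[
 d:=R+R'-K+0.003D
\]
such that
\begin{equation}\label{eq:upper}
 \|B(S_3,S_2)\Pi\|_2\le(1.05\cdot0.0155+2.05\cdot0.046\cdot0.107)\sqrt D\le0.0264\sqrt D .
\end{equation}

\emph{The block of small indices.} Let $v_0$ be the part $m\le T^{1/4+\eta}$ of $v_1$. Let $H$ be the matrix with the entries $\widehat{v_0}(j-i)$ for $i\in S_3$ and $j\in S_2$. The profile of $v-v_0$ on $[0,\frac14]$ is $x^3/(3n^2)$, so $\|B(S_3,S_2)-H\|_2\le0.0001\sqrt D$. With~\eqref{eq:upper},
\begin{equation}\label{eq:upper2}
 \|H\Pi\|_2^2\le0.0265^2D<0.000703\,D .
\end{equation}
On the other hand
\[
 D^{-1}\|H\|_2^2\ \to\ \int_0^{1/4}\tau(x)\,x(1-x)^2\,dx=\frac{281}{196608}>0.001429 .
\]
The matrix $H$ is Toeplitz. Its symbol is the periodisation of $gv_0$ times an exponential of modulus one. The polynomial $v_0^2$ has length at most $T^{1/2+2\eta}$, so~\eqref{eq:MV} and Lemma~\ref{lem:powers} give
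\[
 M_4\le2V^2+o(1),\qquad V=\int_0^{1/4+\eta}x(1-x)^2\,dx\le\frac{67}{3072}+\eta<0.02192 .
\]
Thus $\sqrt{hM_4}\le0.011\sqrt D$. By Lemma~\ref{lem:four} and~\eqref{eq:upper2},
\[
 0.011\sqrt{d/D}\ \ge\ 0.001429-0.000703=0.000726 .
\]
So $d\ge0.066^2D=0.004356D$. Since $\eta\le10^{-4}$, this gives
\begin{equation}\label{eq:beyond}
 R+R'\ \ge\ 1.0012\,D .
\end{equation}

\emph{Conclusion.} Let $R_-$ and $R_+$ count the $\rho\in\mathcal Z$ with $m_\rho<n$ and with $m_\rho>n$, so that $R'=R_-+R_+$. By~\eqref{eq:mass}, $R-R_-\le(1+o(1))D$. From $1-n\kappa_n\le1/(5n^2)$, \eqref{eq:mass} and~\eqref{eq:R},
\[
 R_+-(n-1)R_-\ \le\ \sum_{\rho\in\mathcal Z}(m_\rho-n)\ =\ n(D-R)+o(D)\ \le\ \frac D{5n}+o(D).
\]
Adding the two inequalities, and using $1/(5n)\le0.0005$, we get
\[
 R+R'\ \le\ (1.0005+o(1))D+(n+1)R_- .
\]
With~\eqref{eq:beyond} this yields $(n+1)R_-\ge(0.0007-o(1))D$. By~\eqref{eq:mass} and summation over dyadic ranges,
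\[
 \liminf_{T\to\infty}\frac{N_{<n}(T)}{N(T)}\ \ge\ \frac{0.0007}{n(n+1)}\ >\ \frac1{2000\,n^2}. \qed
\]

\end{document}
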